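\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\setlist{noitemsep}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{alg}[thm]{Search Algorithm}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sep}{Sep}
\newcommand{\G}{\mathcal{G}}
\newcommand{\at}{\mathbf{a}}
\newcommand{\CFS}{$\mathcal{CFS}$}

\title[Deciding when a 2--dimensional RACG is quasiisometric to a RAAG]{Deciding when a two-dimensional right-angled Coxeter group is quasiisometric to a right-angled Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cashen, Dani, Edletzberger and Karrer ask which right-angled Coxeter groups are quasiisometric to right-angled Artin groups. Their criteria settle the question for triangle-free presentation graphs with at most ten vertices.

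We answer it for all triangle-free graphs. The answer combines a separation property of the graph with a folding condition on the product regions of the Davis complex. It yields an algorithm that either produces a quasiisometric right-angled Artin group or decides that there is none.
\end{abstract}
\maketitle

\section{Introduction}
Davis and Januszkiewicz \cite{DJ} showed that each right-angled Artin group (RAAG) $A_\Delta$ is commensurable to a right-angled Coxeter group (RACG), the one defined by the double of $\Delta$. Many RACGs $W_\Gamma$, on the other hand, do not have the large scale geometry of any RAAG. Those that are quasiisometric to a RAAG are called \emph{RAAGedy}. Which are they? This is \cite[Question~1.1]{CDEK}.

Take $\Delta$ to be a pentagon. A generator spans a line in the universal cover of the Salvetti complex, and the parallel set of this line is its product with a tree. The rest of the space is attached to this product in `wings', one at each vertex of the line. Quasiisometries match up these lines and their wings. In a RACG the wings can overlap along the line, they can come in several kinds with different frequencies, and they can fit together around flats in patterns that no RAAG imitates. An answer has to control all three phenomena.

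Previous work gives sufficient conditions and necessary conditions. Dani and Levcovitz \cite{DL} describe finite index visual RAAG subgroups, and Cashen and Edletzberger \cite{CE} give an algorithm for finding them. Obstructions come from divergence \cite{DT} and from various boundaries \cite{CKR,Mu}. Complete answers are known for planar triangle-free graphs \cite{NT}, and when the RAAG is required to be defined by a tree \cite{C}. The most extensive results are those of Cashen, Dani, Edletzberger and Karrer \cite{CDEK}. They decide all triangle-free graphs with at most ten vertices, and all but eight with eleven.

We settle the 2--dimensional case.

\begin{thm}\label{A}
There is an algorithm that takes a finite triangle-free graph $\Gamma$ and decides whether $W_\Gamma$ is quasiisometric to a RAAG. If it is, the algorithm produces a presentation graph for such a RAAG.
\end{thm}

The algorithm is Search Algorithm~\ref{search}. Standard arguments reduce it to the graphs in the following characterization.

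\begin{thm}\label{B}
Let $\Gamma$ be an incomplete, triangle-free graph that has no separating clique and is not a join. Then $W_\Gamma$ is RAAGedy if and only if:
\begin{enumerate}
\item $\Gamma$ is strongly \CFS;
\item any two non-adjacent vertices of $\Gamma$ are separated by a subset of $\{s\}\cup(\lk(s)\cap\lk(t))$, for some distinct vertices $s$ and $t$;
\item $\Gamma$ folds onto a weighted graph $(\Delta,m)$ in which no two heavy wings face each other.
\end{enumerate}
\end{thm}

The necessity of (1) is from \cite{CDEK}. A folding (Definition~\ref{def:fold}) labels the factors of the product regions of $W_\Gamma$ by those of $A_\Delta$, subject to local rules. The weights record the frequencies of wings. Condition (3) involves an unknown graph and an infinite labelling, so Theorem~\ref{A} needs two more steps: we bound the size of $\Delta$, and we give a finite certificate for the labelling.

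Several ideas come from earlier work. The invariance of product regions is due to Oh \cite{Oh}. Wings extend Huang's study \cite{H} of the complements of stars in the extension complex of Kim and Koberda. The smallest folding is analogous to Huang's prime RAAGs and to the minimal graphs of Behrstock and Neumann \cite{BN}. The weights are a form of the stretch factors of Cashen and Martin \cite{CM} and Margolis \cite{Mar}. Lemma~\ref{PW} is a relative version of a theorem of Papasoglu and Whyte \cite{PW}, as in \cite{Mar}. The certificate was suggested by Haglund's holonomy for right-angled buildings \cite{Hag}.

\section{Preliminaries}
\subsection{Graphs}
A \emph{factor graph} is a connected triangle-free graph $G$, with at least one edge, in which distinct vertices have distinct links, every nonempty intersection of links is a link, and chains of links have bounded length. Its vertices are called \emph{factors}. Write $V\le T$, and call $V$ a \emph{subfactor} of $T$, if $\lk(T)\subset\lk(V)$. Each $T$ has a largest neighbor $T^\perp$. We have $\lk(T)=\{V\mid V\le T^\perp\}$, and $\perp$ is an order reversing involution. A nonempty set of factors with a common neighbor has a largest common neighbor and a least upper bound.

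The one-point components of $G-\lk(T)$ are the factors $V\ge T$. Any other component $C$ is a \emph{wing}. Its \emph{boundary} $\partial C\subset\lk(T)$ is its set of neighbors, and its \emph{hinge} is the largest factor adjacent to all of $\partial C$. A wing with hinge $T$ is a component of $G-\lk(T)$. We call it a wing \emph{at $T$}, or \emph{at $(T,u)$} if $u\in\partial C$. It is \emph{big} if it contains a factor $V<T$, in which case $\partial C=\lk(T)$, and \emph{small} otherwise. Every $V<T$ lies in a big wing at $T$. Two wings \emph{face} each other if each contains the hinge of the other.

A factor $T$ \emph{separates} $V$ from $V'$ if they lie in different wings at $T$. The set of such $T$ is $\Sep(V,V')$. If it is empty, $V$ and $V'$ are \emph{close}. An \emph{atom} is a maximal set of pairwise close factors. A set of factors is \emph{convex} if it contains $\Sep(V,V')$ whenever it contains $V$ and $V'$. A \emph{morphism} of factor graphs is a map that commutes with $\perp$ and restricts to a graph isomorphism from each atom onto an atom.

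\subsection{RACGs and RAAGs}
See \cite{D} for background. A triangle-free graph is \emph{strongly \CFS} if each vertex lies in a square, and the graph whose vertices are the diagonals of squares, adjacent when they span a square, is connected. Until Search Algorithm~\ref{search}, $\Gamma$ satisfies the hypotheses of Theorem~\ref{B} and is strongly \CFS. The last assumption is necessary for $W=W_\Gamma$ to be RAAGedy \cite{CDEK}.

Let $X$ be the Davis complex with its combinatorial metric. Its vertices, the elements of $W$, are called \emph{points}. We freely use projections to convex subcomplexes and the Helly property. As $X$ is 2--dimensional, any $2j+1$ walls separating two convex sets include $j+1$ pairwise disjoint ones.

For a set $S$ of vertices of $\Gamma$, let $S^\perp$ be its set of common neighbors. Call $S$ \emph{closed} if $|S|,|S^\perp|\ge2$ and $S^{\perp\perp}=S$. Let $\G=\G_\Gamma$ be the graph of conjugates $T=gW_Sg^{-1}$ with $S$ closed, two being adjacent if they commute. To $T$ belongs the \emph{product region} $P_T=g(W_S\times W_{S^\perp})$. We also use $T$ for its Cayley tree, so that $P_T=T\times T^\perp$. A wall crosses $P_T$ if and only if its reflection lies in $T$ or $T^\perp$, and then we say it \emph{crosses} $T$. If $V$ is adjacent to $T$ then $P_T\cap P_V=T\times V$. The distance from a point $x$ to $T$ means $d(x,P_T)$, and $T$ \emph{passes through} $x$ if this is zero.

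The factors through a point form a finite graph, which is connected by the strong \CFS\ property, and adjacent points have a factor in common. Also, intersections of parabolic subgroups are parabolic. It follows that $\G$ is a factor graph, ordered by inclusion. Each factor has one of three \emph{types}. It is a \emph{line} if $|S|=2$, it is \emph{solid} if there is exactly one big wing at it, and it is \emph{free} otherwise.

The graphs $\Delta$ defining RAAGs will be connected and triangle-free, with at least two vertices, and not joins. Any RAAG quasiisometric to $W$ has this form. The universal cover of the Salvetti complex is isomorphic to the Davis complex of the double of $\Delta$, so all of the above applies to it. Call a set of vertices of $\Delta$ closed if it is a nonempty intersection of links. The factor graph $\G_\Delta$ consists of the conjugates of the groups $A_S$ with $S$ closed, and the lines are those with $|S|=1$. The closed sets themselves form a finite factor graph $Z_\Delta\subset\G_\Delta$, whose factors keep their types from $\G_\Delta$. The translates $gZ_\Delta$ are \emph{chambers}, and $\lambda_\Delta\colon\G_\Delta\to Z_\Delta$ is the retraction $gS\mapsto S$.

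Sending $v$ to $\{v\}^{\perp\perp}$ identifies the components of $\Delta-S^\perp$ having at least two vertices with the components of $Z_\Delta-\lk(S)$ having at least two vertices. If the wing $c$ at $S$ corresponds to the component $Q_c$, put $S_c=S\cap Q_c$. Then $c$ is big if and only if $S_c\ne\emptyset$.

\subsection{Quasiisometries}
We use two known results.

\begin{thm}\label{known}
Let $f$ be a quasiisometry between two Davis complexes as above.
\begin{enumerate}
\item \textup{(\cite{Oh}, see also \cite{CDEK})} Up to uniformly bounded Hausdorff distance, $f$ induces a bijection between the product regions, which are the maximal standard products.
\item \textup{(\cite{KKL})} A quasiisometry between two products of two infinite regular trees, not both lines, matches up the factors, lines with lines, and descends to a quasiisometry on each factor that is not a line.
\end{enumerate}
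\end{thm}

\begin{lem}\label{iso}
The quasiisometry $f$ induces a type preserving isomorphism $f_*$ of factor graphs.
\end{lem}
\begin{proof}
If $T$ and $T^\perp$ were both lines, $\Gamma$ would be a square. So Theorem~\ref{known} gives a bijection $f_*$ that commutes with $\perp$ and preserves lines. It suffices to show that it preserves the order. If $V<T$ then neither $T$ nor $V^\perp$ is a line. The set $P_T\cap P_V=V\times T^\perp$ contains a copy of $T^\perp$, and its projection to $V^\perp$ is not coarsely onto. The coarse intersection of the image regions has the same properties. The first gives $f_*T^\perp\le f_*V^\perp$ or $f_*T^\perp\le f_*V$, and the second rules out the latter.
\end{proof}

\section{Wings and convexity}\label{sec:wings}
In this section $G$ and $G'$ are factor graphs in which all atoms and all sets $\Sep(V,V')$ are finite.

\begin{lem}\label{basic}
\leavevmode
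\begin{enumerate}
\item If $T$ lies in a wing $D$ with hinge $T'$, then each wing at $T$ either contains $T'$ or is contained in $D$.
\item If $V$ and $V'$ lie in different components of $G-\lk(T)$, both wings, then some $T'\ge T$ separates them.
\item If a wing at $T'<T$ meets a wing $C$ at $T$, then it and $T'$ lie in $C$.
\item Two wings $C$, $D$ whose hinges are not adjacent are nested, or face each other, or have no factor of one close to a factor of the other. If they face each other, $C\cup D$ is a wing or is all of $G$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A wing $C$ at $T$ that does not contain $T'$ misses $\lk(T')$. Since $T\not\ge T'$, some $u\in\partial C$ is not adjacent to $T'$, and $u$ connects $C$ to $T$.

(2) Take $T'\ge T$ maximal such that the hypothesis holds for $T'$. It then holds for the hinge of either component, so both hinges are $T'$.

(3) The wing misses $\lk(T)\subset\lk(T')$. It has a neighbor outside $\lk(T)$, which connects it to $T'$.

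(4) Let the hinges be $T$ and $T'$. If $T\notin D$ then $D$ lies in a component of $G-\lk(T)$, so either $D\subset C$ or (2) applies. The case $T'\notin C$ is symmetric. If the wings face each other, every neighbor of $C$ lies in $D$ or in $\lk(T')$, and some neighbor lies in $D$. So $C\cup D$ is a component of $G-(\lk(T)\cap\lk(T'))$.
\end{proof}

We use the following consequences without comment. A factor close to $T$ is adjacent to $T$, is $\ge T$, or lies in a wing at $T$. Suppose $T$ separates $V$ from $V'$. Then a factor close to both is adjacent to $T$ or is $\ge T$, and a factor adjacent to $V$ and close to $V'$ is adjacent to $T$. Adjacent factors are close, and so are comparable ones. Finally, $T$ and $T^\perp$ lie in the same wings, so atoms are closed under $\perp$ and morphisms preserve and reflect the order on each atom.

\begin{lem}\label{between}
Let $T_1\in\Sep(T,V)$.
\begin{enumerate}
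\item Every wing containing $T_1$ contains $T$ or $V$. If $V$ lies in a wing at $T$, then $T_1$ lies in the same wing.
\item If $Y$ is close to $T$, for example if $Y=T$, then $\Sep(Y,T_1)\subset\Sep(Y,V)-\{T_1\}$.
\end{enumerate}
Consequently, two members $T$, $V$ of a convex set are joined in that set by a chain of at most $|\Sep(T,V)|+1$ steps between close factors. Links, boundaries of wings and complements of wings are convex, as is the set of subfactors of $T$ in a big wing at $T$.
\end{lem}
\begin{proof}
Both parts of (1) follow from Lemma~\ref{basic}(1). For (2), if a factor separates $Y$ from $T_1$, its wing containing $T_1$ cannot contain $T$, so it contains $V$. The chain is obtained from (2) by induction, starting with a separator close to $T$. Convexity follows from (1) and the fact that every path from $T$ to $V$ meets $\lk(T_1)$.
\end{proof}

The \emph{first layer} $C^\circ$ of a wing $C$ consists of its factors that are close to its hinge.

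\begin{lem}\label{layer}
The first layer is connected, and each $u\in\partial C$ has a neighbor in it.
\end{lem}
\begin{proof}
Let $T$ be the hinge. Choose $V\in C$ adjacent to $u$ with $|\Sep(T,V)|$ least. A separator would be a better choice, by Lemma~\ref{between}, so $V\in C^\circ$. Next, join two factors of $C^\circ$ by a path in $C$ minimizing the sum of $|\Sep(T,V)|$ over its vertices $V$. If $T_1$ separated $T$ from a vertex $V$ of the path, we could replace by $T_1$ the excursion through $V$ into a wing at $T_1$. This would lower the sum.
\end{proof}

\begin{lem}\label{atoms}
Let $\at$ be an atom containing adjacent factors $T$ and $u$.
\begin{enumerate}
\item $\at$ contains every $V\ge T$ adjacent to $u$.
\item If $\at$ meets a small wing $C$ at $T$, it contains every $V\in C^\circ$ adjacent to $u$.
\item If $\at$ meets a big wing $C$ at $T$, it contains some $V<T$ in $C$.
\end{enumerate}
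\end{lem}
\begin{proof}
Suppose $V$ is adjacent to $u$ and close to $T$, and $T_1$ separates $V$ from a member of $\at$. Then $T_1$ is adjacent to $u$, hence not to $T$, so $T_1\le T$. This is impossible if $V\ge T$. If $V$ lies in a wing $C$ at $T$ that meets $\at$, then $T_1\ne T$, so $T_1\in C$ by Lemma~\ref{basic}(3) and $C$ is big. This proves (1) and (2). For (3), choose $V<T$ in $C$ with $\bigcup_{Y\in\at}\Sep(Y,V)$ minimal. By Lemma~\ref{between}(2), a separator $T_1$ would be a better choice.
\end{proof}

\begin{lem}\label{labels}
Let $\psi\colon G\to G'$ be a morphism and $C$ a wing at $(T,u)$. Then $\psi$ maps $C^\circ$ into the first layer of a unique wing $\psi C$ at $(\psi T,\psi u)$, which is big if and only if $C$ is. If $u'\in\lk(T)$ is close to $u$, then $u'\in\partial C$ if and only if $\psi u'\in\partial\psi C$. In particular, two wings at $(T,u)$ with the same image have the same boundary.
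\end{lem}
\begin{proof}
The first assertion follows from Lemmas~\ref{layer} and~\ref{atoms}(3). Take $V\in C^\circ$ adjacent to $u$. A separator of $V$ and $u'$ would form a triangle with $T$ and $u$. So some atom $\at$ contains $T,u,u',V$. By Lemma~\ref{atoms}, $u'\in\partial C$ if and only if $u'$ has a neighbor in $\at\cap C$. This condition is preserved and reflected by $\psi$, because $\at\cap C$ consists of the members of $\at$ that are neither adjacent to $T$ nor $\ge T$. The last assertion follows from the convexity of boundaries.
\end{proof}

\begin{prop}\label{rigid}
Let $\psi\colon G\to G'$ be a morphism that is injective on the wings at $(T,u)$, for every edge $(T,u)$. Then $\psi$ is injective and maps each wing $C$ into $\psi C$. If every wing at $(\psi T,\psi u)$ is the image of a wing at $(T,u)$, for every edge, then $\psi$ is an isomorphism.
\end{prop}
\begin{proof}
Let $V$ lie in a wing $C$ at $T$. We prove $\psi V\in\psi C$ by induction on $|\Sep(T,V)|$. Let $T_1\in C$ be a separator, with wings $D_1\ni T$ and $D_2\ni V$. By induction, $\psi T\in\psi D_1$, $\psi V\in\psi D_2$ and $\psi T_1\in\psi C$. Provided that $\psi D_1\ne\psi D_2$, Lemma~\ref{basic}(1) gives $\psi D_2\subset\psi C$.

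The proviso holds throughout the induction if $T$ and $V$ have a common neighbor, since that neighbor lies in $\partial D_1\cap\partial D_2$. Thus $\psi$ preserves separators of pairs that have a common neighbor.

Now let $u\in\partial C$ and $u'\in\lk(T)$, with $\psi u'\in\partial\psi C$. Each separator of $u$ and $u'$ maps into the convex set $\partial\psi C$. So induction on $|\Sep(u,u')|$ and Lemma~\ref{labels} give $u'\in\partial C$. Hence $\psi$ is injective on all the wings at $T$, and the proviso always holds. It follows that $\psi$ maps separated pairs to separated pairs, so it embeds $G$ as an induced subgraph $I$.

Assume the extra hypothesis, and suppose $I\ne G'$. As $G'$ is connected, some $U\in I$ has a subfactor outside $I$. Take $U$ minimal. The big wing at $U$ containing this subfactor also contains a subfactor of $U$ in $I$, by Lemma~\ref{atoms}(3). By convexity there are close factors $V,T<U$ with $V\notin I$ and $T\in I$. Take $T$ minimal for this $V$.

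All subfactors of $T$ lie in $I$. So $V\not\le T$, and by Lemma~\ref{atoms}(3) $V$ lies in no big wing at $T$. Thus $V\ge T$, or $V$ lies in a small wing at $(T,U^\perp)$. Now $I$ contains an atom through $T$ and $U^\perp$, which in the second case can be chosen to meet that wing. By Lemma~\ref{atoms}, $V\in I$, a contradiction.
\end{proof}

\begin{lem}\label{retract}
Let $\rho\colon G\to G$ be an idempotent morphism with convex image $Z$. Then $Z$ is a factor graph with the same order and the same $\perp$. Its wings at $T$ are the nonempty intersections with $Z$ of the wings of $G$ at $T$, and its atoms are the atoms of $G$ that it contains. Moreover:

$(*)$ If $\mathcal S$ is a convex set with a common neighbor in $Z$ and $\rho\mathcal S\subset\mathcal S$, then $\mathcal S$ and $\rho\mathcal S$ have the same least upper bound.
\end{lem}
\begin{proof}
If $U$ is the least upper bound of a subset of $Z$, then $\rho U\ge U$. These two factors are close and have the same image, so $U\in Z$. Since $Z$ is connected and closed under $\perp$, it is a factor graph.

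For $(*)$, let $U$ be the least upper bound of $\rho\mathcal S$. Suppose $V\in\mathcal S$ is close to some $V'\in\mathcal S$ with $V'\le U$. By Lemma~\ref{atoms}(1), an atom containing $V$, $V'$ and the common neighbor contains $U$. So $\rho V\le U$ implies $V\le U$. Now use convexity.

Let $C$ be a wing at $T\in Z$ that meets $Z$. By convexity $C^\circ$ meets $Z$. Hence $\rho C=C$, and $C^\circ\cap Z=\rho(C^\circ)$ is connected. Its neighbors include $\rho(\partial C)$, whose least upper bound is $T^\perp$ by $(*)$.

We connect each $V\in C\cap Z$ to $C^\circ\cap Z$ inside $C\cap Z$, by induction on $|\Sep(T,V)|$. Let $T_1\in C\cap Z$ be a separator, with wing $D\ni V$. Then $D\subset C$. By induction $V$ is connected to $D^\circ\cap Z$ inside $D\cap Z$. The latter set has a neighbor in $Z\cap\lk(T_1)$ that is not adjacent to $T$, which connects it to $T_1$. Now apply the induction to $T_1$.

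So $C\cap Z$ is a wing of $Z$ at $T$. All wings of $Z$ arise in this way: a component of $G-\lk(T)$ with hinge $T'>T$ is separated from $T$ by $T'$, so $T'\in Z$ if the component meets $Z$. Thus closeness is the same in $Z$ and in $G$. Applying $\rho$ to atoms gives the statement about atoms.
\end{proof}

\section{Thin separators}
\subsection{Reflections}
Let $H$ be a half-space of $X$, with reflection $r$. The \emph{flip} of $H$ sends $V$ to $rV$ if $P_V\subset H$, and fixes the other factors. It is a graph homomorphism. If $P_T$ meets $H$, it maps $\G-\lk(T)$ into itself. Indeed, either $r$ preserves $\lk(T)$, or $P_T\subset H$ and the moved factors land outside $H$. Put $k=|\Gamma|+2$.

\begin{lem}\label{flip}
\leavevmode
\begin{enumerate}
\item If $T\in\Sep(V,V')$, $x\in P_V$ and $y\in P_{V'}$, then $P_T$ meets the convex hull of $\{x,y\}$. In particular $\Sep(V,V')$ is finite.
\item Let $H_1\supsetneq\dots\supsetneq H_k$ be half-spaces not containing $x$. For each $T$ there is a graph homomorphism $\G\to\G$ that maps $\G-\lk(T)$ into itself, fixes every $V$ with $P_V\not\subset H_1$, does not increase distances to $x$, and decreases the distance to $x$ when $P_V\subset H_k$.
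\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise a half-space $H$ contains $P_T$ but neither $x$ nor $y$. If its wall crossed every $u$ in the boundary of a wing at $T$, its reflection would lie in every $u^\perp$, hence in $T$. So there is a path from $V$ through $T$ to $V'$ that meets $\lk(T)$ only in factors $u$ with $P_u\subset H$. Its flip joins $V$ to $V'$ and misses $\lk(T)$, which is impossible.

(2) If $P_T$ meets $H_1$, flip $H_1$. Otherwise let $r_i$ be the reflection of $H_i$ and let $L_i=\{u\in\lk(T)\mid r_i\in u^\perp\}$. These sets decrease, and each is empty or a link. So $L_i=L_{i+1}$ for some $i$. Use the dihedral group $\langle r_i,r_{i+1}\rangle$ to fold $H_i$ onto the slab $H_i-H_{i+1}$, fixing the complement of $H_i$. If a moved factor landed in $\lk(T)$, it would land in $L_i$. But the dihedral group fixes $L_i$ pointwise.
\end{proof}

\subsection{The separation condition}
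Call a set $N$ of vertices of $\Gamma$ \emph{thin} if $N\subset\{s\}\cup(\lk(s)\cap\lk(t))$ for some $s\ne t$. Call $\Gamma$ \emph{thinly separated} if it satisfies Theorem~\ref{B}(2). Doubles are thinly separated.

For any $N$, the components of $X-W_N$ correspond to pairs consisting of a component $Q$ of $\Gamma-N$ and a coset in $W_N$ of the subgroup generated by the neighbors of $Q$. This follows from the visual splittings of $W$.

\begin{prop}\label{thin}
If $W$ is RAAGedy then $\Gamma$ is thinly separated.
\end{prop}
\begin{proof}
Suppose no thin set separates the non-adjacent vertices $a$ and $b$. Let $\ell$ be the geodesic $W_{\{a,b\}}$. A coset of a special subgroup either contains $\ell$ in a bounded neighborhood, or both tails of $\ell$ diverge from it.

\emph{Step 1. If $N$ is thin or a clique and $gW_N\cap\ell$ is finite, the tails of $\ell$ lie in one component of $X-gW_N$.} This is clear if the intersection is empty. If it is a point, then $a$ and $b$ lie in one component of $\Gamma-N$. If it is an edge, labelled $a$ say, then $a$ is adjacent to the component of $b$, since $N-\{a\}$ does not separate them.

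\emph{Step 2. If $R$ is closed and the tails diverge from $Y=gW_R$, no bounded neighborhood of $Y$ separates them.} The \emph{level} of a point is its distance to $Y$. Fix $r$, and take points $p^\pm$ on the tails beyond which $\ell$ has level greater than $r$. By Step~1 they are joined by a path in levels $\ge1$.

Suppose they are joined in levels $\ge n$, where $1\le n\le r$, by a path that visits a point $y$ of level $n$. Let $I$ and $J$ be the sets of generators $s$ for which $ys$ has level $n-1$ and $n$, respectively. Then $I$ is a nonempty clique, $J\subset R$, and $I$ is joined to $J$. So $N=I\cup J$ is thin or a clique. The coset $yW_J$ is the component of $y$ in level $n$, and the rest of $yW_N$ lies in lower levels.

The points $y'q$ with $y'\in yW_J$ and $q\notin N$ have level $n+1$. If two of them lie in one component of $X-yW_N$, they are joined in levels $\ge n+1$. For this, use the moves $y'q\to y'qq'\to y'q'$, with $q'\notin N$ adjacent to $q$, and $y'q\to y'jq$, with $j\in J$ adjacent to $q$. By Step~1 we can therefore reroute the path between its first entry to $yW_J$ and its last exit. Repeating this raises the path above level $r$.

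Now let $f$ be a quasiisometry from $X$ to the universal cover of a Salvetti complex.

\emph{Step 3. Let $T$ be a line. For large $r$, each component $E$ of the complement of the $r$--neighborhood of $P_T$ projects into an edge of $T$.} The reflection in any edge of the projection preserves $E$. So if there were two edges, $E$ would contain a $T$--orbit, whose image would be at finite Hausdorff distance from a line parallel to $f_*T$. But in the RAAG the projection to $f_*T$ is locally constant outside $P_{f_*T}$, so it is constant on $f(E)$ when $r$ is large.

\emph{Step 4.} If $\ell$ is itself a factor $T$, Step~3 shows that a neighborhood of a copy of $T^\perp$ separates its tails, contradicting Step~2. Otherwise we claim that there is a wall $h$ such that the tails of $f(\ell)$ diverge from $h$ on opposite sides.

If $a$ and $b$ are not a diagonal of a square, then $\ell$ is Morse \cite{Tr}, and we take any wall crossed by a geodesic at finite distance from $f(\ell)$. If they are, let $T_0$ be the smallest factor containing $\ell$. It is not a line, so $f(\ell)$ projects to a quasigeodesic in the tree $f_*T_0$. Take $h$ dual to an edge separating the ends of this quasigeodesic.

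The parallel set of $h$ is a region $P_{f_*T}$, in which $h$ is a copy of $f_*T^\perp$. If $T$ is not a line, then by Theorem~\ref{known} the preimage of $h$ is coarsely a copy of $T^\perp$, contradicting Step~2. If $T$ is a line, then $\ell$ lies in neither $T$ nor $T^\perp$. So its tails lie in different components as in Step~3. The boundary of such a component lies in a bounded neighborhood of a copy of $T^\perp$, and again we contradict Step~2.
\end{proof}

\subsection{Consequences}
From now on $\Gamma$ is thinly separated. If a thin set $N$ separates $\Gamma$, then $N-\{s\}$ has at least two elements, so $T_N=W_{(N-\{s\})^\perp}$ is a factor.

\begin{lem}\label{wall}
Let $K$ be a connected set of factors, none of which is adjacent to $T_N$ or $\ge T_N$. Then the sets $P_V-W_N$, for $V\in K$, lie in a single component of $X-W_N$.
\end{lem}
\begin{proof}
A convex subcomplex that separates $V\times V^\perp$ contains a copy of $V$ or of $V^\perp$. For $P_V\cap W_N$ this would mean $V\le T_N^\perp$ or $V^\perp\le T_N^\perp$. Also, if $V$ and $V'$ are adjacent, $V\times V'$ is not contained in $W_N$.
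\end{proof}

\begin{prop}\label{near}
If $T$ and $V$ are close, there are no four pairwise disjoint walls between $P_T$ and $P_V$. In particular $d(P_T,P_V)\le6$.
\end{prop}
\begin{proof}
Suppose there are. Let $w_1,\dots,w_4$ be consecutive walls in a maximal such family, ordered from $P_T$ to $P_V$. The walls $w_i$ and $w_{i+1}$ are dual to edges at a common point $y_i$, with non-adjacent labels. Take a thin set $N_i$ separating these labels, and put $T_i=y_iT_{N_i}y_i^{-1}$. The coset $y_iW_{N_i}$ separates $P_T$ from $P_V$. So by Lemmas~\ref{wall} and~\ref{basic}(2), one of $T$ and $V$ is adjacent to $T_i$ or is $\ge T_i$.

If this holds for $T$, then $P_T$ contains a copy of $T_i$ in $P_{T_i}$, so $w_1,\dots,w_i$ are walls of the tree $T_i^\perp$. If it holds for $V$, then $w_{i+1},\dots,w_4$ are. By symmetry we may suppose that $w_1$ and $w_2$ are walls of $T_2^\perp$. As $N_1$ contains all common neighbors of their labels, $T_2\le T_1^\perp$. But $w_1$ and $w_2$ cross the walls of $T_2$, so neither is a wall of the tree $T_1^\perp$. This contradicts the case $i=1$.
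\end{proof}

By the Helly property, each atom lies within a bounded distance of some point. So atoms have bounded size, and Section~\ref{sec:wings} applies to $\G$. By Lemma~\ref{layer}, each wing at $(T,u)$ has a $T$--translate whose first layer contains a neighbor of $u$ within distance $6$ of any given point of $T\times u$. Hence we can compute a number $n_0$ that bounds the size of atoms, the number of $W$--orbits of wings, and the number of $T$--orbits of wings at each $(T,u)$.

The \emph{base} of a wing $C$ at $T$ is the projection of $\bigcup_{V\in C}P_V$ to the tree $T$. It is a subtree. The reflection in any of its edges fixes a factor of $C$, so preserves $C$. Thus the stabilizer of $C$ in $T$ is transitive on the vertices of the base.

\begin{prop}\label{bases}
The base of a small wing has at most one edge. At each vertex of $T$, the incidence graph between the edges at that vertex and the bases of big wings at $T$ is a forest.
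\end{prop}
\begin{proof}
Let $T=W_S$, and suppose the base of $C$ contains the edges $a$ and $b$ at $1$. A thin set $N$ separating $a$ from $b$ contains $S^\perp$, so $T_N\le T$. By Lemma~\ref{wall}, $C$ meets $\lk(T_N)$. Hence $T_N<T$ lies in $C$. So $C$ is big, and Lemma~\ref{wall} applies to every other wing at $T$.

Suppose $s_1,C_1,s_2,C_2,\dots,s_j,C_j$ is a shortest cycle in the incidence graph. Apply the above to $s_1$, $s_2$ and $C_1$. If no $s_i$ lies in $N$, then $C_2,\dots,C_j$ connect $s_2$ to $s_1$ in $X-W_N$, which is impossible. If $s_i\in N$, then $s_i$ is a generator of $T_N$. So it is an edge of the base of $C_1$, and there is a shorter cycle.
\end{proof}

So $T$ is solid if and only if it is the base of a wing, and every wing with a smaller base has infinite $T$--orbit. Wings at a line $T$ are small. A periodic set of wings at $(T,u)$ then has a \emph{density}, its average number of members per edge of $T$.

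\begin{lem}\label{raag}
In $\G_\Delta$ every atom lies in a chamber, and Lemma~\ref{retract} applies to $\lambda_\Delta$. Write $\hat c$ for the wing of $\G_\Delta$ containing a wing $c$ of $Z_\Delta$. For an edge $(S,u)$ of $Z_\Delta$, the wings of $\G_\Delta$ at $(S,u)$ are the $\gamma\hat c$, with $\gamma\in A_S$ and $c$ at $(S,u)$. The group $A_{S_c}$ preserves $\hat c$. If $\gamma z\hat c=\hat c'$ with $\gamma\in A_S$ and $z\in A_{S^\perp}$, then $c=c'$ and $\gamma\in A_{S_c}$.
\end{lem}
\begin{proof}
Let $h$ be a wall, and let $T$ be the smallest factor with an edge dual to $h$. Then $h$ is a copy of $T^\perp$, so the factors crossed by $h$ are those adjacent to $T$ or $\ge T$. Thus each wing that is a component of $\G_\Delta-\lk(T)$ lies on one side of $h$. It follows that close factors have intersecting regions, and by the Helly property atoms lie in chambers. So $\lambda_\Delta$ is a morphism. Its image is convex by Lemma~\ref{flip}(1).

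A wing at $(S,u)$ has a factor $V$ in its first layer adjacent to $u$. A chamber containing $S,u,V$ has the form $gZ_\Delta$ with $g\in A_S\times A_u$, and $A_u$ fixes $V$. This gives the list of wings. Each $v\in S_c$ fixes the factor $\{v\}^{\perp\perp}\in c$.

If $\gamma z\hat c=\hat c'$, then $c=c'$ because $\lambda_\Delta$ is invariant. If $\gamma\notin A_{S_c}$, we may assume that $\gamma$ begins with a letter outside $Q_c$. Let $R$ be the set of neighbors of $Q_c$. Then the coset $A_R$ separates $\gamma z$ from the edges at $1$ labelled by $Q_c$. This contradicts Lemma~\ref{wall}.
\end{proof}

\section{From foldings to quasiisometries}
\begin{defin}\label{def:fold}
A \emph{weight} $m$ on $\Delta$ assigns a positive integer to each wing of $Z_\Delta$ whose hinge is a line. Such a wing $c$ is \emph{heavy} if $m(c)>1$. A \emph{folding} of $\Gamma$ onto $(\Delta,m)$ is a type preserving morphism $\lambda\colon\G\to Z_\Delta$ satisfying the following conditions for every edge $(T,u)$. We call $\lambda C$ the \emph{label} of the wing $C$.
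\begin{enumerate}[label=(F\arabic*)]
\item Every wing at $(\lambda T,\lambda u)$ is the label of a wing at $(T,u)$.
\item The labels of the wings at $T$ are invariant under the group $T$.
\item If $T$ is a line, the wings at $(T,u)$ with label $c$ have density $\kappa_Tm(c)$, where $\kappa_T$ depends only on $T$.
\end{enumerate}
In a \emph{weak} folding, (F2) for lines is required only for subgroups of uniformly bounded index.
\end{defin}

\subsection{An isomorphism of factor graphs}
Let $\lambda$ be a weak folding and put $A=A_\Delta$. Enumerate the factors of $\G$. Among the wings at $T$, call the one containing the earliest factor \emph{first}, and the others \emph{later}. A factor lies in only finitely many later wings, since the hinge of each separates it from an earlier factor. Two later wings cannot face each other. If they did, each would contain the first wing at the hinge of the other, by Lemma~\ref{basic}(1), and the earliest factors of these two first wings would precede one another. So by Lemma~\ref{basic}(4), two later wings that meet a set $\at$ of pairwise close factors are nested or have adjacent hinges.

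A \emph{class} consists of all wings at $T$ with a given boundary and label $c$. By Lemma~\ref{labels}, it consists of all wings at $(T,u)$ with label $c$, for any $u$ in that boundary. Put $S=\lambda T$. The class and the set $A_S/A_{S_c}$ are both countably infinite, or both have one element. Choose elements $g_C\in A_S$ so that $C\mapsto g_CA_{S_c}$ is a bijection for each class, with $g_C=1$ for the first wing.

Let $g(\at)$ be the product of the $g_C$ over the later wings that meet $\at$, with larger wings written to the left of wings they contain. This is well defined, because adjacent hinges give commuting elements. Let $h_T(\at)$ and $h'_T(\at)$ be the subproducts over the wings with hinge $\le T$ and $<T$. If $V\in\at$, the wings containing $V$ can be listed first, and the others have hinge $\le V$ or $\le V^\perp$. Therefore
\begin{equation}\label{product}
g(\at)=g(V)\,h_V(\at)\,h_{V^\perp}(\at).
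\end{equation}
The same factorization applies to the subproducts.

\begin{prop}\label{develop}
For every choice of the $g_C$, the map $\phi(V)=g(V)\lambda(V)$ is an isomorphism $\G\to\G_\Delta$.
\end{prop}
\begin{proof}
By \eqref{product}, $\phi=g(\at)\lambda$ on each atom $\at$, so $\phi$ is a morphism. Let $C$ be a wing at $T$ with label $c$, and let $V\in C^\circ$. By Lemma~\ref{basic}(3), $h_T(V)=g_Ch'_T(V)$ and $h'_T(V)\in A_{S_c}$. Hence $\phi C=g(T)g_Cz\hat c$ for some $z\in A_{S^\perp}$. By Lemma~\ref{raag} and (F1), $\phi$ is a bijection from the wings at $(T,u)$ to those at $(\phi T,\phi u)$. Apply Proposition~\ref{rigid}.
\end{proof}

\subsection{Making the isomorphism geometric}
We write $\approx$ for equality up to a uniformly bounded error.

\begin{lem}\label{glue}
Let $Y$ and $Y'$ be connected locally finite graphs with cocompact group actions. Let $(Y_i)$ and $(Y_i')$ be invariant, locally finite families of convex subgraphs, indexed by the vertices of a connected graph on which both groups act. Let $f_i\colon Y_i\to Y_i'$ be uniform quasiisometries. Suppose that, uniformly over the edges $ij$, a bound on one of $d(p,q)$ and $d(f_ip,f_jq)$ gives a bound on the other. Then there is a quasiisometry $Y\to Y'$ that is $\approx f_i$ on each $Y_i$. Its constants depend only on the actions and the given bounds.
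\end{lem}
\begin{proof}
For each $r$ there are finitely many orbits of triples $(y,i,j)$ with $Y_i$ and $Y_j$ within distance $r$ of $y$. For a representative of each orbit, choose a path from $i$ to $j$ and a point in each subgraph along it. The hypothesis then shows that $f_i$ and $f_j$ coarsely agree near $y$. So the $f_i$ assemble into a coarsely Lipschitz map. So do their inverses.
\end{proof}

\begin{lem}\label{PW}
Let $T$ be a free factor with big wings, and put $S=\lambda T$. For each big wing $C$ at $T$, with label $c$, let $f_C$ be a quasiisometry from its base to $A_{S_c}$, with uniform constants. Then there are a uniform quasiisometry $f_T\colon T\to A_S$ and elements $g_C\in A_S$ such that $f_T\approx g_Cf_C$ on each base and $C\mapsto g_CA_{S_c}$ is a bijection for each label.
\end{lem}
\begin{proof}
We first separate the bases. Extend the forest of Proposition~\ref{bases} at each vertex of $T$ to a tree, equivariantly, by adding one new vertex. These trees fit together into a tree on which $T$ acts. Replace each vertex representing a base by that base, attaching its edges at the midpoints of the corresponding edges of the base. We get a tree, equivariantly quasiisometric to $T$, in which the bases are disjoint.

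Pass to a torsion-free subgroup of finite index, and enlarge the bases equivariantly by finite trees until they partition the vertices. Call the resulting subtrees \emph{pieces}, color them by their labels, and call the remaining edges \emph{bridges}. Do the same for $A_S$, whose bases are the cosets of the $A_{S_c}$. By (F1) the same colors occur on both sides.

Root the two trees at pieces of the same color. Each orbit of oriented bridges that leaves a piece does so along a net in that piece. Divide the children of each piece into \emph{fixed} and \emph{loose} ones, so that each such orbit provides a uniform net of both sorts. The finite quotient graphs are connected. So there is a $d$ such that from any piece, descending at most $d$ generations through fixed children, we can reach a piece having a net of loose children of any desired color.

We match the pieces generation by generation. Suppose two pieces of color $c$ are matched. Identify both with $A_{S_c}$, using the given map on one side, and translating so that the points where their parents are attached correspond. Partition $A_{S_c}$ into uniformly bounded cells, each having a fixed child on both sides. There is a uniform bound $M$ on the number of children in a cell.

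In each cell, on each side, raise the number of children of each color to exactly $M$. To do so, descend at most $d$ further generations from a fixed child in the cell, through fixed children, detach loose children together with their descendants, and reattach them in the cell. Then match the children of the two cells by color.

A piece is raided only by its $d+1$ nearest ancestors, so it loses a bounded number of children. Hence the children we need can always be found at bounded distance. Each bridge is moved at most once, a bounded distance along a path of pieces and fixed bridges, and those never move. So both metrics change only by a uniform quasiisometry. Every piece is eventually matched, and the new trees correspond piece by piece with attaching points uniformly close. By (F2), only finitely many colored trees occur as $T$ varies, so the constants are uniform.
\end{proof}

\begin{prop}\label{qi}
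If $\Gamma$ has a weak folding onto $(\Delta,m)$ with $m\equiv1$, then $W$ is quasiisometric to $A_\Delta$.
\end{prop}
\begin{proof}
By induction on the rank of $T$, we choose the $g_C$ for the wings at $T$, and uniform quasiisometries $f_T\colon T\to A_{\lambda T}$, such that:
\begin{enumerate}[label=(\Roman*)]
\item if $V<T$, then $f_T\approx h_T(V)f_V$ on the subtree $V$;
\item if $V$ is in the first layer of a wing at $T$ and $P_V$ has bounded projection to $T$, then $f_T$ sends that projection $\approx h_T(V)$.
\end{enumerate}
These conditions do not involve later choices. We may ignore the requirement that $g_C=1$ for the first wing, since it can be restored by translating $f_T$ and all the $g_C$.

Let $C$ be a big wing at $T$ with label $c$. Apply Proposition~\ref{develop}, with the remaining choices made arbitrarily. It shows that $V\mapsto h_T'(V)\lambda V$ is a bijection from the subfactors of $T$ in $C$ to those of $\lambda T$ in $\hat c$, preserving order and closeness. Join two of these subfactors if they are comparable, or if they are close and have no common subfactor. The resulting graph is connected, by convexity.

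We apply Lemma~\ref{glue} to the maps $h'_T(V)f_V$. For comparable factors its hypothesis is (I). For the other edges $V_1V_2$, the subtrees are at bounded distance by Proposition~\ref{near}, and they share at most an edge. By (II) and \eqref{product}, both maps send the places where the subtrees are nearest $\approx h_T'(V_1,V_2)$. This is the unique common point of the two images. So we obtain a uniform quasiisometry $f_C$ from the base of $C$ to $A_{S_c}$.

If $T$ is solid, put $f_T=f_C$ and $g_C=1$. If $T$ is free and has big wings, use Lemma~\ref{PW}. If it is free and has none, take any uniform quasiisometry of trees. If $T$ is a line, let $f_T$ be scaling by $\kappa_T$. In each case (I) holds.

Now consider a class of small wings at $T$. If $T$ is a line, $f_T$ sends their bases to a periodic set of density one. Otherwise it sends them to a net of bounded multiplicity in a nonabelian free group. In both cases we can choose the bijection $C\mapsto g_C$ with $g_C$ uniformly near the image of the base. In the second case this is Whyte's theorem \cite{Wh}. This gives (II) for small wings.

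Finally, let $V$ be as in (II) and lie in a big wing. By Lemma~\ref{atoms}(3) it is close to some $T'<T$. By Proposition~\ref{near}, its projections to $T$ and $T'$ are uniformly near each other. So (I), and (II) for $T'$, send them $\approx h_T(T')h_{T'}(V)=h_T(T',V)$. This equals $h_T(V)$, because no subfactor of $T$ is $\le V$ or $\le V^\perp$. The induction is complete.

Map $P_T$ to $P_{\phi T}$ by $(p,q)\mapsto g(T)f_T(p)f_{T^\perp}(q)$. If $V<T$, then by (I) and \eqref{product} the maps for $T$ and $V$ are both $\approx g(T,V)f_V(p)f_{T^\perp}(q)$ on $P_T\cap P_V=V\times T^\perp$. Since $\G$ is connected, Lemma~\ref{glue} assembles these maps into a quasiisometry.
\end{proof}

\subsection{Removing the weights}
\begin{thm}\label{sufficient}
If $\Gamma$ has a weak folding onto $(\Delta,m)$ and no two heavy wings face each other, then $W$ is quasiisometric to a RAAG whose graph can be computed from $(\Delta,m)$.
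\end{thm}
\begin{proof}
By Proposition~\ref{qi} it suffices to reduce the number of heavy wings. Let $c$ be a minimal heavy wing, with hinge $S=\{v\}$ and weight $n$. Form $\Delta^+$ by replacing $Q_c$ with $n$ copies, each attached as $Q_c$ was. A set meeting two copies has the same common neighbors as its image in $\Delta$ together with $v$. It follows that $Z^+=Z_{\Delta^+}$ is obtained from $Z=Z_\Delta$ by replacing $c$ with $n$ copies $c_j$, indexed mod $n$.

We compare the wings at a factor $S'$ of $Z^+$ with those at its image.
\begin{itemize}
\item If $S'\in c_j$, the other copies join the component containing $S$, and nothing else changes.
\item If $S'=S$, then $c$ is copied.
\item If $S'\in\lk(S)$, the wings contained in $c$ are copied. Their boundaries lie in $c$, so the copies have disjoint boundaries.
\item In the last two cases every other wing has connected preimage. For all remaining $S'$, every wing does.
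\end{itemize}
Thus types are unchanged, and the atoms of $Z^+$ are the images of the atoms of $Z$ under the $n$ embeddings $Z\to Z^+$. The wings at an edge of $Z^+$ correspond bijectively to those at its image, except that $c$ has $n$ preimages.

Give each $c_j$ weight $1$, and let the other wings inherit their weights. A heavy wing with hinge in $c$ would face $c$, or be properly contained in $c$ by Lemma~\ref{basic}(1). So no other heavy wing is copied. There are fewer heavy wings, and no two face each other.

Choose the $g_C$ so that each class with label $c$ is enumerated by the powers of $v$ periodically, in order along its line. Define $\lambda^+V=\lambda V$ if $\lambda V\notin c$. Otherwise let $\lambda^+V$ be the copy of $\lambda V$ in $c_j$, where $j$ is the exponent sum of $v$ in $g(V)$. By \eqref{product}, $j$ is constant on the members of an atom that have labels in $c$. So $\lambda^+$ is a morphism. Each class with label $c$ splits into $n$ periodic classes of equal density, and no other class splits. Hence $\lambda^+$ is a weak folding.
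\end{proof}

\section{From quasiisometries to foldings}\label{sec:core}
In this section $W$ is quasiisometric to $A_{\Delta_0}$. Use Lemma~\ref{iso} to identify $\G$ with $\G_{\Delta_0}$, and put $Z_0=Z_{\Delta_0}$ and $\lambda_0=\lambda_{\Delta_0}$. Each factor $T$ now determines subgroups $T_W\le W$ and $T_A\le A_{\Delta_0}$, both fixing $\lk(T)$ pointwise.

Let $K$ be the group of automorphisms of $\G$ generated by $W$ and $A_{\Delta_0}$. Call two wings at $T$ \emph{equivalent} if they differ by an element of the group generated by all $gV_Wg^{-1}$ and $gV_Ag^{-1}$ with $g\in K$ and $gV=T$. This relation is $K$--invariant, and equivalent wings have the same boundary.

Let $T$ be a line. An equivalence class of wings at $T$ has a density in $X$ and a density in the RAAG. We claim that their ratio is the same for all classes at $T$. Indeed, let $C$ be a wing at $(T,u)$, and take $V\in C^\circ$ adjacent to $u$. By Proposition~\ref{near}, the base of $C$ is, up to bounded error, the place where $P_V$ comes near a fixed line $T\times\{q\}$ with $q\in u$. The same is true in the RAAG. So the quasiisometry, restricted to this line, matches the positions of the wings at $(T,u)$. Its restrictions to two parallel lines differ by a bounded amount, and counting wings in long intervals proves the claim.

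Only finitely many densities occur at $T$. Rescale them to positive integers $m(C)$ with greatest common divisor $1$. Then $m\le2n_0$, and $m$ is invariant under both groups, hence under $K$. In the RAAG the density of a class is its number of $T_A$--orbits. Therefore:
\begin{equation}\label{enough}
\text{if $(T,u)$ is an edge of $Z_0$, then at least $m(C)$ wings equivalent to a wing $C$ at $(T,u)$ meet $Z_0$.}
\end{equation}

Call a type preserving morphism $\psi\colon\G\to\G$ \emph{tame} if, for each edge $(T,u)$, it induces an $m$--preserving bijection from the equivalence classes at $(T,u)$ to those at $(\psi T,\psi u)$. Compositions of tame maps are tame, and elements of $K$ are tame. So is $\lambda_0$: by Lemma~\ref{raag}, it acts on the classes at an edge of $gZ_0$ as $g^{-1}$ does.

\begin{lem}\label{restrict}
Let $C$ be a wing at $T$. Let $\alpha$ be a tame automorphism that fixes $\lk(T)$ pointwise, with $\alpha C$ equivalent to $C$. Then the map $\alpha_C$ that equals $\alpha$ on $C$ and is the identity elsewhere is tame. It is an automorphism if $\alpha C=C$.
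\end{lem}
\begin{proof}
Since $\alpha$ fixes every factor $\ge T$, the map $\alpha_C$ equals $\alpha$ on every atom meeting $C$. So it is a morphism, and it acts as $\alpha$ does on the wings at an edge $(V,u)$ that meets $C$. Suppose $(V,u)$ misses $C$, and a factor of $C$ is close to $V$ and adjacent to $u$. Then $V\ge T$. If $V=T$, the classes are preserved. If $V>T$, then $C$ and $\alpha C$ lie in the same wing at $V$. So $\alpha_C$ preserves every class at $(V,u)$.
\end{proof}

\begin{lem}\label{delete}
Let $\rho$ be a tame retraction onto a finite convex set $Z$. If distinct equivalent wings $C$ and $C'$ at $T\in Z$ both meet $Z$, then $Z-C'$ is convex and is the image of a tame retraction.
\end{lem}
\begin{proof}
Convexity is Lemma~\ref{between}. Choose $\alpha\in K$ fixing $\lk(T)$ pointwise, with $\alpha C'=C$. Some power of $\rho\alpha_{C'}$ is idempotent on $Z$. Precomposing it with $\rho$ gives a tame retraction $\tau$ whose image $Z'$ is the set of periodic points of $\rho\alpha_{C'}$. This set contains $Z-C'$. It misses the first layer of $C'$, which $\rho\alpha_{C'}$ sends into $C\cap Z$.

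Suppose $Z'$ meets $C'$. As $Z'$ is connected, some factor of $Z'\cap C'$ has a neighbor in $Z'\cap\lk(T)$. So there is a $U\in Z'$, with $U\ge T$, that has a subfactor in $Z'\cap C'$. Take $U$ minimal. Then $U>T$, and $T$ and $C'$ lie in the same big wing at $U$.

Join $T$ to that subfactor by a chain of close proper subfactors of $U$, and apply $\tau$. Where the resulting chain enters $C'$ we find close factors $V\in Z'\cap C'$ and $T_1\in Z'$, both $<U$, with $T_1\ge T$. Take $T_1$ minimal for this $V$. Then $T_1>T$, and $V$ lies in a big wing at $T_1$. By Lemma~\ref{atoms}(3), $V$ is close to some $T_2<T_1$, hence to $\tau T_2<T_1$. By the minimality of $U$, $\tau T_2\notin C'$. It is not adjacent to $T$, so $\tau T_2\ge T$. This contradicts the minimality of $T_1$.
\end{proof}

Start with $\lambda_0$ and apply Lemma~\ref{delete} as often as possible. We obtain a tame retraction $\rho$ onto a finite convex set $Z$, the \emph{core}. At each edge of $Z$, exactly one wing in each equivalence class meets $Z$.

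\begin{lem}\label{realize}
There is a graph $\Delta$ with at most $2|Z|$ vertices and a type preserving isomorphism $Z\cong Z_\Delta$. The map $\rho$ is a folding onto $(\Delta,m)$.
\end{lem}
\begin{proof}
Give $\Delta$ one vertex for each line in $Z$ and two for each free factor in $Z$, with adjacency inherited from $Z$. For $T\in Z$, let $S(T)$ be the set of vertices coming from factors $\le T$.

If $T$ is solid, its proper subfactors form a convex $T$--invariant set, whose least upper bound is $T$. So by Lemma~\ref{retract}$(*)$ and induction, every $T\in Z$ is the least upper bound of its non-solid subfactors in $Z$. Hence $S(T)^\perp=S(T^\perp)$, and $T\mapsto S(T)$ is an isomorphism onto $Z_\Delta$.

Lines go to single vertices. If $T$ is free, its own two vertices are isolated in $\Delta-S(T)^\perp$. If $T$ is solid, then $S(T)$ lies in one component, by Lemma~\ref{retract}. So types are preserved, by Lemma~\ref{raag}. Finally, the wings at $(T,u)$ with a given label form exactly one equivalence class, which gives (F1)--(F3).
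\end{proof}

Use Proposition~\ref{develop} to identify $\G$ with $\G_\Delta$, so that $\rho$ becomes $\lambda_\Delta$ and $Z$ is the base chamber. From now on, chambers are the translates of $Z$ by $A=A_\Delta$. Let $F$ be the group of automorphisms of $Z$ that preserve types and weights. It acts on $\Delta$, once we order each pair of vertices coming from a free factor. Both $A$ and $F$ act on $\G$ by tame automorphisms.

If $\psi$ is tame and $g\in A$, then $\psi g$ is injective on the wings at each edge of $Z$, since these are inequivalent. So Proposition~\ref{rigid} applies to $\psi g|_Z$. Applying it to $\rho\psi g|_Z$ gives
\begin{equation}\label{inF}
\rho\psi g|_Z\in F.
\end{equation}
Every wing has the form $g\hat c$. So a tame map sends each wing to one whose label is in the same $F$--orbit.

\begin{proof}[Proof of Theorem~\ref{B}]
Sufficiency is Theorem~\ref{sufficient}. For necessity, by \cite{CDEK}, Proposition~\ref{thin} and Lemma~\ref{realize}, it remains to show that no two heavy wings of the core face each other.

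Call a wing of $\G$ \emph{bad} if its label is heavy and faces a heavy wing. Tame maps preserve badness. So if there are bad wings, there is one, $D$, that meets $Z_0$ and has hinge $T\in Z_0$. Choose it with $D\cap Z_0$ minimal, and write $D=g\hat c$. Let $c'$ be a heavy wing facing $c$.

By Proposition~\ref{rigid}, $\lambda_0g$ maps $c$ into $D\cap Z_0$. So it sends $c'$ to a bad wing at an edge $(T',u)$ of $Z_0$, with $T'\in D$. By \eqref{enough}, at least two wings equivalent to this one meet $Z_0$. One of them does not contain $T$, so it lies in $D-\{T'\}$ by Lemma~\ref{basic}(1). This contradicts minimality.
\end{proof}

\section{A search algorithm}
\subsection{Finiteness}
\begin{prop}\label{bound}
If $W$ is RAAGedy, the size of the core is bounded by a number computable from $\Gamma$.
\end{prop}
\begin{proof}
By \eqref{inF}, wings in one $W$--orbit have labels of equal size. So chains of wings of $Z$ have length at most $n_0$. Let $V,V'\in Z$, and for each separator consider its wing containing $V$. By Lemma~\ref{basic}(1) and (4), any two of these wings are nested or have adjacent hinges. Antichains therefore have at most two members, and $|\Sep(V,V')|\le2n_0$. Close factors are at bounded distance in $\G$ by Proposition~\ref{near}, and hence in its retract $Z$. So the diameter of $Z$ is bounded.

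To bound its valence, we bound the number of subfactors in $Z$ of each $U\in Z$, by induction on rank. Fix $T<U$. If $V<U$ is close to $T$, take a minimal $T'\le T$ in $Z$ that is close to $V$. By Lemma~\ref{atoms}(3), either $V\ge T'$ or $V$ lies in one of at most $n_0$ small wings of $Z$ at $(T',U^\perp)$. By Lemma~\ref{atoms}, $V$ lies in one of $n_0+1$ atoms that depend only on $T'$ and $U$. So the number of such $V$ is bounded. There are at most $n_0$ big wings of $Z$ at $U$, and the subfactors of $U$ in each are joined by close chains of length at most $2n_0+1$.
\end{proof}

\begin{lem}\label{local}
Given $(\Delta,m)$, one can compute a number $n$ and a set of \emph{legal} maps $B\to Z_\Delta$, where $B$ is the finite set of factors within distance $n$ of $1$, with the following property. A map $\lambda\colon\G\to Z_\Delta$ is a folding if and only if $V\mapsto\lambda(xV)$ is legal for every $x\in W$.
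\end{lem}
\begin{proof}
Suppose two factors within distance $r$ of $1$ lie in one component of $\G-\lk(T)$. Repeated use of Lemma~\ref{flip}(2) moves a connecting path to within distance $2(r+k)$ of $1$. So membership in the same component is decidable. Closeness is then decidable, by Lemmas~\ref{flip}(1) and~\ref{basic}(2). So are types, since $T$ is solid when its generators preserve a big wing.

Next let $\at$ be a set of pairwise close factors within distance $r$ of $1$. Among the factors outside $\at$ that are close to all of $\at$, if any, let $V$ be nearest to $1$. Suppose $r+4$ disjoint walls separate $1$ from $P_V$. By Proposition~\ref{near}, the $(r+1)$st crosses every member of $\at$. Its reflection fixes $\at$ pointwise and brings $V$ nearer, a contradiction. So we can decide whether $\at$ is an atom. As each atom lies within a computable distance of a point, being a type preserving morphism is a local condition.

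For (F2), it suffices to compare the labels of $C$ and $tC$ when $C^\circ$ comes within distance $6$ of a point $x\in P_T$ and $t\in T$ is the reflection in an edge at $x$. Given (F2), the labels and densities at $(T,u)$ can be read off near any point of $T\times u$, because each $T$--orbit of wings has a representative there. This tests (F1). If there are any wings at $T$, then through each point of $P_T$ passes some $u$ with wings at $(T,u)$. So for (F3) it suffices to compare factors $u$ through equal or adjacent points.
\end{proof}

\subsection{A finite certificate}
By compactness, if there is no folding onto $(\Delta,m)$ then finitely many of these local conditions are inconsistent. We also need a finite witness for the existence of a folding.

\begin{defin}
A \emph{scheme} for $(\Delta,m)$ is a finite nonempty set $\Sigma$, with a legal map $p_\sigma$ for each $\sigma\in\Sigma$ and a symmetric relation $\sim_s$ for each vertex $s$ of $\Gamma$, such that:
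\begin{enumerate}
\item if $\sigma\sim_s\sigma'$, then $p_\sigma(V)=p_{\sigma'}(sV)$ whenever $V,sV\in B$;
\item for all $\sigma$ and $s$ there is a $\sigma'$ with $\sigma\sim_s\sigma'$;
\item if $s$ and $t$ are adjacent and $\sigma_1\sim_s\sigma\sim_t\sigma_2$, there is a $\sigma'$ with $\sigma_1\sim_t\sigma'\sim_s\sigma_2$.
\end{enumerate}
\end{defin}

\begin{prop}\label{scheme}
If $(\Delta,m)$ has a scheme, then $\Gamma$ folds onto it. If $W$ is RAAGedy, the weighted graph of its core has a scheme.
\end{prop}
\begin{proof}
Given a scheme, choose $\sigma_x\in\Sigma$ for $x\in W$ by induction on length, so that $\sigma_x\sim_s\sigma_{xs}$. A point $x\ne1$ has one or two shorter neighbors, and in the second case they span a square with $x$. So we can use (2) or (3). By (1), $\lambda(xV)=p_{\sigma_x}(V)$ is well defined. It is a folding by Lemma~\ref{local}.

For the converse we use the notation of Section~\ref{sec:core}. Let $\Lambda$ be the set of tame maps with image in $Z$. It is compact under pointwise convergence, its members are foldings, and tame automorphisms act on it by precomposition.

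Call a wing $E$ \emph{remote} from $x$ if there are half-spaces $H_1\supsetneq\dots\supsetneq H_{n+1}$, not containing $x$, such that $P_V\subset H_{n+1}$ for all $V\in E$. Let $N_E$ be the group of tame automorphisms supported in $E$. Let $N_x$ be generated by the $N_E$ with $E$ remote from $x$. Then $N_x$ fixes $xB$ pointwise. By Lemma~\ref{flip}(2), applied to a factor of $E$ nearest to $x$, every wing with no factor within distance $2(n+k)$ of $x$ is remote from $x$.

\emph{Claim 1. If $s$ and $t$ are adjacent, then $N_1\subset N_sN_t$.}

First we show that if facing wings $E$ and $E'$ are remote from $1$, then so is $D=E\cup E'$, which is a wing by Lemma~\ref{basic}(4). Let $H$ and $H'$ be their innermost half-spaces. It suffices to show that $D$ lies in one of them. These half-spaces intersect, so we may assume that their walls cross. Suppose $D$ lies in neither. The hinge of $D$ is $\ge$ the hinge of $E$, which lies in $E'$. So the region of the hinge of $D$ meets $H'$. Hence the flip of $H'$ maps $D$ into itself. It takes a factor of $D$ that does not lie in $H$ to one that lies in neither $H$ nor $H'$, a contradiction.

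Thus any element of $N_1$ lies in a group generated by finitely many $N_E$, with the wings remote from $1$ and no two nested or facing. These groups normalize one another. Indeed, two of the wings $E$, $E'$ are disjoint or have adjacent hinges. In the second case $N_{E'}$ fixes the hinge of $E$ and a factor of $E-E'$, so it preserves $E$. So the element is a product of one element from each $N_E$, in any order we like. A half-space that does not contain $1$ misses $s$ or $t$, so each of the wings is remote from $s$ or from $t$. The claim follows.

\emph{Claim 2. For $\lambda\in\Lambda$, the closure of $\lambda N_x$ is a neighborhood of $\lambda$.}

Let $\lambda'\in\Lambda$ agree with $\lambda$ on the chambers $gZ$ with $|g|\le r$, where $r$ is large. List $A$ in order of length. It suffices to show that if $\lambda$ and $\lambda'$ agree on the chambers preceding $gZ$, where $|g|>r$, then some $\beta\in N_x$ fixes those chambers and satisfies $\lambda\beta=\lambda'$ on $gZ$.

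By \eqref{inF}, $\theta=(\lambda g|_Z)^{-1}(\lambda'g|_Z)$ lies in $F$. Let $g'=gv^{\pm1}$ be a shorter neighbor of $g$, and put $S=\{v\}^{\perp\perp}$. The chambers $gZ$ and $g'Z$ share $g\lk(S)$, so $\theta$ fixes $\lk(S)$ pointwise. Let $c$ be a wing that is a component of $Z-\lk(S)$. The wings $g\hat c$ and $g'\hat c$ are equivalent, so each member of $\Lambda$ gives them the same label. Hence $\theta c=c$. By Lemma~\ref{restrict} we can restrict $g\theta g^{-1}$ to the union of these finitely many wings $g\hat c$. The result is a tame automorphism that still acts as $g\theta g^{-1}$ on $gZ$. By the proof of Lemma~\ref{raag}, its support lies beyond the wall between $g'$ and $g$.

If $g$ has a second shorter neighbor, restrict this automorphism again, in the same way. Call the final result $\beta$. Its support lies in a half-space or quadrant whose unique shortest element is $g$. So it fixes the preceding chambers, and $\lambda\beta=\lambda'$ on $gZ$. One of the one or two walls used is at distance at least $(r-2)/2$ from $1$. For large $r$, the wings used for that wall are remote from $x$. So $\beta\in N_x$, and the claim follows.

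By Claim~2 and compactness, the closures of the $N_x$--orbits partition $\Lambda$ into finitely many open sets. Write $[\lambda]_x$ for the one containing $\lambda$. Let $\Sigma=\{[\lambda]_1\mid\lambda\in\Lambda\}$, put $p_{[\lambda]_1}=\lambda|_B$, and declare $[\lambda]_1\sim_s[\lambda s]_1$ for all $\lambda\in\Lambda$. Conditions (1) and (2) are clear.

For (3), suppose $[\lambda]_1=[\lambda']_1$, $\sigma_1=[\lambda s]_1$ and $\sigma_2=[\lambda't]_1$. As $[\lambda']_t$ is open, it contains $\lambda\beta$ for some $\beta\in N_1$. Write $\beta=\beta_s\beta_t$ by Claim~1, and put $\lambda''=\lambda\beta_s$. Then $[\lambda'']_s=[\lambda]_s$ and $[\lambda'']_t=[\lambda']_t$. Since $N_s=sN_1s$ and $N_t=tN_1t$, we may take $\sigma'=[\lambda''st]_1$.
\end{proof}

\subsection{The algorithm}
\begin{alg}\label{search}
Given a finite triangle-free graph $\Gamma$, find a RAAG quasiisometric to $W_\Gamma$, or decide that there is none, as follows.
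\begin{enumerate}
\item If $W_\Gamma$ is finite or two-ended, return the trivial group or $\mathbb Z$. If it has infinitely many ends, cut $\Gamma$ repeatedly along separating cliques and apply the remaining steps to each incomplete piece. If one of them fails, stop; $W_\Gamma$ is not RAAGedy. Otherwise return the free product of the resulting RAAGs and a free group of rank two.
\item If $\Gamma$ is a join, return the corresponding product of two free groups.
\item If $\Gamma$ is not strongly \CFS\ or is not thinly separated, stop; $W_\Gamma$ is not RAAGedy.
\item List the pairs $(\Delta,m)$ with no facing heavy wings, with $m\le2n_0$, and with $|\Delta|$ at most twice the bound of Proposition~\ref{bound}.
\item For all listed pairs in parallel, search for a scheme, and search for an inconsistent finite set of the local conditions of Lemma~\ref{local}.
\item If a scheme is found, return the RAAG of Theorem~\ref{sufficient}. If every listed pair is found to be inconsistent, stop; $W_\Gamma$ is not RAAGedy.
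\end{enumerate}
\end{alg}
\begin{proof}[Proof of Theorem~\ref{A}]
Step (1) is correct because two accessible groups with infinitely many ends are quasiisometric exactly when their one-ended vertex groups have the same set of quasiisometry types \cite{PW}. The one-ended vertex groups of a RAAG are RAAGs. In Step (2), $\Gamma$ is complete bipartite, so $W_\Gamma$ is a product of two virtually free groups. Step (3) is justified by Theorem~\ref{B}.

Suppose $W_\Gamma$ is RAAGedy. Then the weighted graph of its core is listed, and it has a scheme by Proposition~\ref{scheme}. Any scheme gives a folding, so the returned RAAG is correct. If $W_\Gamma$ is not RAAGedy, then by Theorem~\ref{B} no listed pair admits a folding. By compactness each is eventually found to be inconsistent.
\end{proof}

\section{Performance}
Conditions (1) and (2) of Theorem~\ref{B} can be checked in polynomial time. For (2), given non-adjacent $a$ and $b$, it is enough to test the set $(\{s\}\cup(\lk(s)\cap\lk(t)))-\{a,b\}$ for each $s$ and $t$. We make no claim about the efficiency of the rest of the algorithm. It has not been implemented, and in particular has not been run on the eight graphs left open in \cite{CDEK}. Our results also leave open the case of graphs with triangles, and the finer question of commensurability to a RAAG.

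Condition (3) does not follow from the other two, and it can sometimes be refuted by hand.

\begin{exam}
Take the double of a pentagon, with twin vertices $v_i,v_i'$ for $i$ mod $5$. Take a bicycle wheel as in \cite{CE}: a cycle $c_1,d_1,c_2,d_2,c_3,d_3$ and adjacent hubs $x,y$, with $x$ adjacent to each $c_i$ and $y$ to each $d_i$. Form $\Gamma$ by identifying $(x,d_1)$ with $(v_0,v_0')$, and attaching a second wheel to $(v_2,v_2')$ in the same way.

This graph is strongly \CFS. It is also thinly separated. Every vertex other than the four hubs has a thin link, and hubs of different wheels are separated by $\lk(v_0')$, $\lk(v_2')$ or $\{v_0,v_0'\}$.

Let $T_i$ be the line $W_{\{v_i,v_i'\}}$, and put $u=W_{\{y,c_1\}}$ and $L=W_{\{x,d_3\}}$. Then $L$ lies in a wing at $(T_0,u)$. By Lemma~\ref{wall} with $N=\lk(d_3)$, the only proper subfactors of $u^\perp=W_{\{x,d_1,d_3\}}$ close to $T_0$ are $T_0$ and the $T_0$--translates of $L$. As $x$ fixes $L$, the wings at $(T_0,u)$ have density at most $1/2$.

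The line $T_2$ lies in a wing $C$ at $(T_0,T_1)$. By Lemma~\ref{wall} with $N=\lk(v_0')$, the base of $C$ is a vertex, so its $T_0$--orbit has density $1$. By (F2) and (F3), the label of $C$ is heavy in any folding. So is the label of the wing at $T_2$ containing $T_0$.

Finally, $T_0$ and $T_2$ are close. By Lemma~\ref{flip}(1) the only possible separator is $T_1^\perp$, and the path $T_0,T_4,T_3,T_2$ avoids its link. So the two heavy labels face each other, and $W_\Gamma$ is not RAAGedy.
\end{exam}

\end{document}
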